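# A short proof of Sweeting's rank-zero Bloch–Kato theorem for GSp(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sweeting proved, under mild hypotheses, that the Bloch–Kato Selmer group of a Siegel modular form of weight (3,3) vanishes when its central spin $L$-value is nonzero. We give a much shorter proof under the same hypotheses. The main change is to use Shimura curves with good reduction on a Shimura threefold with bad reduction.

## 1. Introduction

Let $\pi$ be a cuspidal automorphic representation of $\mathrm{GSp}_4(\mathbb A)$ with trivial central character and conductor $N(\pi)$, with $\pi_\infty$ in the discrete series packet of weight $(3,3)$. Let $E/\mathbb Q_p$ be a large finite extension, with integers $O$ and uniformizer $\varpi$. Let $\rho$ be the associated representation of $\Gamma=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ on $V=E^4$, with cyclotomic similitude character. Frobenius elements are arithmetic.

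**Theorem.** *Suppose that $\pi$ is neither CAP nor endoscopic, and that for some $\ell\mid N(\pi)$ the representation $\pi_\ell$ has a Jacquet–Langlands transfer to the non-split inner form of $\mathrm{GSp}_4(\mathbb Q_\ell)$. Assume:*

1. *$\pi_p$ is unramified.*
2. *$\bar\rho$ is absolutely irreducible and generic: for some prime $r_0\nmid pN(\pi)$ with $r_0^4\not\equiv1 \pmod p$, the eigenvalues of $\bar\rho(\mathrm{Frob}_{r_0})$ are distinct and no two have ratio $r_0$.*
3. *For some prime $q_0\nmid pN(\pi)$ with $q_0^4\not\equiv 1\pmod p$, the eigenvalues of $\bar\rho(\mathrm{Frob}_{q_0})$ are $1,q_0,\alpha,q_0/\alpha$, with $\alpha\notin\{\pm1,\pm q_0,q_0^2,q_0^{-1}\}$.*

*If $L(1/2,\pi,\mathrm{spin})\ne0$, then $H^1_f(\mathbb Q,V)=0$.*

### Previous results

This is Theorem A of Sweeting [Sw], and I know of no other proof. For ordinary primes, under a different image hypothesis, the conclusion follows from work of Loeffler–Zerbes [LZ]. Corato-Zanarella [CZ] and Peng [Pe] study conjugate self-dual analogues. Peng also reduces a self-dual case to a conjecture on Gross–Prasad periods. We do not treat the rank-one theorem or the integral refinements in [Sw].

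### What is new

The proof is new, and it uses no result of [Sw]. Like [Sw], it follows Bertolini–Darmon [BD]: a curve on a Shimura threefold gives a cohomology class ramified at a chosen prime $q$, and global duality does the rest. Three steps change.

- **The cycle.** The curves in [Sw] have purely supersingular reduction. Ours have good reduction, miss the singular points, and meet the supersingular locus in a finite set. Their ramification comes from one exact sequence (§4), and their intersection number is a single period (§5). This removes the normal bundle calculation, the semistable model, the weight spectral sequence and most of the lattice combinatorics of [Sw, §§6–7].
- **The period.** As $q$ varies, our periods are controlled by the coefficients of one classical cusp form of weight two (§3). This removes the mod $p$ theta correspondence and the test function calculation of [Sw, §§5, 8.4].
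- **Level raising.** We need neither Ihara's lemma nor an integral theorem on Tate classes, because the nonvanishing of the period supplies the required integrality (Proposition 6.3). Short direct arguments (§7) replace the uses of [Sw, Appendices B and C].

Several ideas come from [Sw]: the choice of groups, the use of theta lifts and of [HL] and [Th], and the Morita argument, which goes back to [Cy2, Sc]. Sweeting also uses auxiliary primes to avoid CM forms, in her rank-one proof. Wang [Wa2] applied the Picard–Lefschetz formula to this threefold. Our weight-two form is a classical counterpart of the Fourier–Jacobi periods in [Pe].

Like [Sw], we rely on Arthur's classification, whose remaining inputs are supplied by [AGIKMS, HD]. For inner forms we use Ishimoto's extension of it, where [Sw] uses work of Rösner and Weissauer.

## 2. Preliminaries

Fix an isomorphism $\overline{\mathbb Q}_p\cong\mathbb C$ and put $\operatorname{ord}\varpi=1$. We may enlarge $E$. Hypothesis (3) forces $p>5$. Let $T\subset V$ be a stable lattice; by (2), $T\cong T^\vee(1)$. For a finite set $A$, let $O[A]$ denote the functions $A\to O$, with pairing $\langle f_1,f_2\rangle=\sum_a f_1(a)f_2(a)$.

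### Quoted results

Let $U$ be a five-dimensional quadratic space over $\mathbb Q$.

**(Q1) Multiplicity formula** [Ar, Is]. Every discrete automorphic representation of $\mathrm{SO}(U)$ has an Arthur parameter. Let $\Pi$ be a cuspidal representation of $\mathrm{GL}_4$ of symplectic type. The part of the spectrum with parameter $\Pi$ is the multiplicity-free sum of all $\bigotimes\pi'_v$ with $\pi'_v$ in the $L$-packet of $\Pi_v$. These are the usual packets for $\mathrm{PGSp}_4$ and its inner forms [CG].

**(Q2) Galois representations** [BLGGT, Thm 2.1.1; Ca]. A discrete $\pi'$ that is cohomological for trivial coefficients has a four-dimensional Galois representation $\rho_{\pi'}$. A non-cuspidal parameter is built from $\mathrm{GL}_1$ and $\mathrm{GL}_2$, and then $\rho_{\pi'}$ is reducible. If the parameter is cuspidal, then $\pi'$ is tempered, and $\rho_{\pi'}\cong\rho_{\pi'}^\vee(1)$ has Hodge–Tate weights $-1,0,1,2$. At every prime it is then compatible with the local Langlands correspondence and pure of weight $-1$. Consequently
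$$H^1(\mathbb Q_v,\rho_{\pi'})=0\quad(v\ne p),\qquad H^1_g(\mathbb Q_p,\rho_{\pi'})=H^1_f(\mathbb Q_p,\rho_{\pi'}).\tag{2.1}$$

**(Q3) Theta lifts.** Let $U$ be positive definite, and let $\pi'$ be tempered with $L(1/2,\pi')\neq0$. Every extension of $\pi'$ to $\mathrm O(U)=\mathrm{SO}(U)\times\mu_2$ has zero theta lift to $\mathrm{Mp}_2$, since otherwise its Satake parameters would not be tempered [Ku]. Some extension has a nonzero lift $\Theta$ to $\mathrm{Mp}_4$ [GJS, Thm 1.1]. For factorizable data and any large finite set $S'$ of places, the Rallis inner product formula [Ya; GQT, §1] reads
$$\|\Theta(\phi,f)\|^2=c_{S'}\prod_{v\in S'}Z_v,\qquad Z_v=\int_{\mathrm O(U_v)}(h\phi_v,\phi_v)(hf_v,f_v)\,dh.$$
The constant $c_{S'}$ does not depend on the components in $S'$.

**(Q4) Adjoint Selmer group** [Th, Thm 6.2]. If $\rho$ is absolutely irreducible over $\mathbb Q(\mu_{p^\infty})$, then $H^1_f(\mathbb Q,\mathfrak{sp}(V))=0$.

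Three geometric results, (Q5)–(Q7), are quoted in §5.

### The definite form

Let $D_0$ be the quaternion algebra ramified at $\ell$ and $\infty$. From now on $U=\mathbb Q\oplus D_0$, with $Q(a,d)=a^2+\operatorname{Nrd}(d)$. Put $G=\mathrm{GSpin}(U)$, with similitude character $\nu$.

By (Q1) and the hypothesis at $\ell$, $\pi$ transfers to a representation $\pi_U$ of $\mathrm{SO}(U)$ that is trivial at infinity. Fix a nonzero factorizable $f\in\pi_U$ that is spherical outside $N(\pi)$ and has values in $O$.

Choose a neat level $K=\prod K_v$ that fixes $f$, is hyperspecial outside $2N(\pi)$, and contains the scalars $(1+4\mathbb Z_2)\prod_{v>2}\mathbb Z_v^\times$. Neatness can be imposed at $2$. The centre of $G(\mathbb A_f)$ then lies in $\mathbb Q^\times K$, so all central characters below are trivial. Put $Y=G(\mathbb Q)\backslash G(\mathbb A_f)/K$, so that $f\in O[Y]$.

The simple Hecke module $\pi_U^K$ is self-dual and has multiplicity one in the semisimple module $\overline{\mathbb Q}_p[Y]$. By the density theorem, there are $b\in O\smallsetminus\{0\}$ and a Hecke operator $e_0\in O[K\backslash G(\mathbb A_f)/K]$ such that
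$$e_0f'=b\,\langle f,f'\rangle f\qquad\text{for all }f'\in E[Y].\tag{2.2}$$

Let $S$ consist of the primes that divide $2pN(\pi)$ or are involved in $e_0$. Let $\Gamma_S$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $S\cup\{\infty\}$. For $r\notin S$, let $L_r\subset U_r$ be the self-dual lattice fixed by $K_r$.

### Special planes

For a plane $W\subset U$, let $G_W=\mathrm{GSpin}(W^\perp)$ be its pointwise stabilizer. For $g\in G(\mathbb A_f)$, put $K_{W,g}=G_W(\mathbb A_f)\cap gKg^{-1}$ and define the period
$$\wp(W,g)=\sum_{h\in G_W(\mathbb Q)\backslash G_W(\mathbb A_f)/K_{W,g}}f(hg)\in O.$$

Call $W$ *special at* $r\notin S$ if $W_r\cong\langle u,ru'\rangle$, where $u,u'$ are units and $u$ is not a square. Such an orthogonal basis spans the lattice $\Lambda_{W,r}$ of all vectors of integral norm.

Two self-dual lattices in $U_r$ are *neighbours* if their intersection has index $r$ in each. If $g$ carries a lattice to a neighbour, then $\operatorname{ord}_r\nu(g)$ is odd.

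**Lemma 2.1.** *If $W$ is special at $r$, then $W_r^\perp$ is anisotropic, and exactly two self-dual lattices contain $\Lambda_{W,r}$. They are neighbours, and an element of $G_W(\mathbb Q_r)$ interchanges them.*

*Proof.* The space $U_r$ is the sum of $\langle1\rangle$ and two hyperbolic planes. Hence $W_r^\perp\cong\langle1,-u,-ru'\rangle$, which is anisotropic. Its lattice $\Lambda'$ of vectors of integral norm has discriminant group of order $r$, as does $\Lambda=\Lambda_{W,r}$.

Let $L\supset\Lambda$ be self-dual. Then $L\cap W_r=\Lambda$. So $L\cap W_r^\perp$ also has discriminant group of order $r$, and it equals $\Lambda'$. Thus the lattices $L$ correspond to the two isotropic lines in the discriminant form of $\Lambda\oplus\Lambda'$, which is a hyperbolic plane over $\mathbb F_r$. The element $\mathrm{diag}(1,-1,-1)$ of $\mathrm{SO}(W_r^\perp)$ interchanges these lines. ∎

A *datum* is a triple $(q,W,g)$ in which $q\notin S$ is a prime, $W$ is special at $q$ and at some other prime outside $S$, and $g_qL_q\supset\Lambda_{W,q}$.

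## 3. Periods of bounded valuation

**Proposition 3.1.** *Let $\sigma_0\in\Gamma_S$. There is a constant $C$ such that every neighbourhood of $\sigma_0$ contains a Frobenius element at $q$ for some datum $(q,W,g)$ with $\operatorname{ord}\wp(W,g)\le C$.*

*Proof.* For a $K$-invariant Schwartz function $\phi$ on $U(\mathbb A_f)^2$ and a symmetric matrix $J$, put
$$a(J,\phi)=\sum_{g\in Y}f(g)\sum_{\substack{(x,y)\in U^2\\ \mathrm{Gram}(x,y)=J}}\phi(g^{-1}x,g^{-1}y).$$
Up to a constant, these are the Fourier coefficients of the theta lift of $f$, with the Gaussian at infinity. Suppose that $x,y$ have Gram matrix $J$ and span a plane $W$. Witt's theorem and the neatness of $K$ give
$$a(J,\phi)=\sum_{g\in G_W(\mathbb A_f)\backslash G(\mathbb A_f)/K}\phi(g^{-1}x,g^{-1}y)\,\wp(W,g).\tag{3.1}$$

*Step 1: two auxiliary primes.* Since $f$ generates $\pi_U$, (Q3) gives a factorizable $K$-invariant $\phi$ with $\Theta(\phi,f)\ne0$. Every pair of real vectors is fixed by a reflection, so the relevant extension of $\pi_U$ is trivial on $\mathrm O(U_\infty)$. The Gaussian therefore has $Z_\infty>0$, and we may take $\phi_\infty$ to be the Gaussian.

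Choose distinct large primes $r,r'\notin S$ such that, for each of the finitely many quadratic characters $\chi$ of $\Gamma_S$,
$$\chi(\mathrm{Frob}_r)=\chi(\sigma_0),\qquad \chi(\mathrm{Frob}_{r'})=\chi(\text{complex conjugation}).\tag{3.2}$$
At these primes $\phi$ is standard, meaning that $\phi_v$ is the indicator function of $L_v^2$.

Let $\Xi\subset L_r^2$ be the set of pairs whose Gram matrix is $\mathrm{GL}_2(\mathbb Z_r)$-equivalent to some $\mathrm{diag}(u,ru')$ as above. By Lemma 2.1, each pair in $\Xi$ lies in exactly two self-dual lattices: $L_r$ and one of its $(r+1)(r^2+1)$ neighbours. So $Z_r$ for the indicator function of $\Xi$ is a positive multiple of
$$1+\frac{\lambda_r}{(r+1)(r^2+1)},$$
where $\lambda_r$ is the eigenvalue on $f$ of the sum over neighbours. This is positive because $|\lambda_r|\le4r^{3/2}$. The same holds at $r'$. By (Q3), the lift stays nonzero after both replacements. Hence $a(J,\phi)\neq0$ for the Gram matrix $J$ of a pair that spans a plane $W$ special at $r$ and $r'$, and is a basis of both $\Lambda_{W,r}$ and $\Lambda_{W,r'}$.

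By weak approximation, a rational change of basis that is invertible over $\mathbb Z_r$ and $\mathbb Z_{r'}$ turns $J$ into $\mathrm{diag}(t,n)$, where $t,n$ are positive integers satisfying
$$\left(\tfrac tr\right)=-1,\qquad r\,\|\,n,\qquad r'\,\|\,t.$$
Change $\phi$ accordingly. It is standard outside a finite set $S_1\supset S$ that omits $r,r'$ and contains all other prime factors of $tn$. By linearity, we may also assume that $\phi$ takes integer values.

*Step 2: a cusp form of weight two.* Put
$$\vartheta(z)=\sum_{m\in\mathbb Q_{\ge0}}a(\mathrm{diag}(t,m),\phi)\,e^{2\pi imz}.$$
This is a finite linear combination of theta series of quaternary spaces $x^\perp$ with $Q(x)=t$. The lattices involved are self-dual outside $S_1\cup\{r'\}$, and have discriminant group of order $r'$ at $r'$. So for some $N_1$ with prime factors in $S_1$, the form $\vartheta(N_1z)$ has weight two, level $\Gamma_1(N_1^2)\cap\Gamma_0(r')$ and character $(\frac{\cdot}{r'})$.

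Its constant term at any cusp has the form $\sum_gf(g)\sum_{Q(x)=t}\phi_1(g^{-1}x)$. Here $\phi_1(x)$ is the value at $0$ of a translate of $\phi(x,\cdot)|_{x^\perp}$ under the Weil representation. This sum is a Fourier coefficient of a lift of $f$ to $\mathrm{Mp}_2$, so it vanishes. Thus $\vartheta$ is cuspidal.

Write $\vartheta(N_1z)=\sum\vartheta_i$, where the $\vartheta_i$ lie in distinct eigenspaces for the Hecke operators outside $S_1\cup\{r'\}$. Let $b_i(m)$ be their coefficients and $\rho_i$ their $p$-adic Galois representations. Put $m_0=N_1n$, and number the forms so that $b_1(m_0)\neq0$. Then:

- $\rho_1$ is irreducible and is not induced from a real quadratic field [Ri];
- $\operatorname{tr}\rho_1(\mathrm{Frob}_r)\ne0$, because $r\,\|\,m_0$;
- inertia at $r'$ acts as the sum of the trivial character and a nontrivial quadratic character [Cy1].

*Step 3: a Galois element.* Put $F=\mathbb Q(\sqrt t)$. The map $\Gamma\to\Gamma_S\times\mathrm{Gal}(F/\mathbb Q)$ is surjective, because inertia at $r'$ maps onto the second factor. Let $\Delta$ be its kernel, and let $\sigma\Delta$ be the fibre over $(\sigma_0,-1)$. We claim that $\operatorname{tr}\rho_1$ does not vanish identically on $\sigma\Delta$.

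Suppose it does. By the theorems of Burnside and Clifford, $\rho_1|_\Delta$ is a sum of two characters.

If they are distinct, $\Gamma$ permutes their lines through a quadratic character $\chi$ of $\Gamma/\Delta$. Linear independence of characters forces $\chi(\sigma)=-1$. Since $r$ is inert in $F$, (3.2) gives $\chi(\mathrm{Frob}_r)=-1$. Then $\operatorname{tr}\rho_1(\mathrm{Frob}_r)=0$, a contradiction.

If they are equal, $\Delta$ acts by scalars. Inertia at $r'$ is central in $\Gamma/\Delta$, so $\Gamma$ permutes its two eigenlines, through a quadratic character that factors through $\Gamma_S$. This character is odd, since $\rho_1$ is induced from its kernel. By (3.2), $\mathrm{Frob}_{r'}$ interchanges the two lines. But it must preserve the line fixed by inertia. This proves the claim, so we may choose $\sigma$ with $\operatorname{tr}\rho_1(\sigma)\ne0$.

*Step 4: Chebotarev.* Distinct Hecke eigensystems are linearly independent. So there is a positive integer $d$, prime to $rr'$ and to $S_1$, such that the continuous function $\psi=\sum_ib_i(m_0d)\operatorname{tr}\rho_i$ is nonzero at $\sigma$. For all large primes $q$,
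$$a(\mathrm{diag}(t,qnd),\phi)=\sum_i b_i(qm_0d)=\psi(\mathrm{Frob}_q).$$
Take $\mathrm{Frob}_q$ close to $\sigma$. Then this coefficient has valuation $C:=\operatorname{ord}\psi(\sigma)$, and $q$ is inert in $F$. A plane with Gram matrix $\mathrm{diag}(t,qnd)$ is therefore special at $q$ and at $r$. Some term of (3.1) has valuation at most $C$, and it gives the required datum. ∎

## 4. A residue formula at ordinary double points

Let $\breve{\mathbb Z}_q$ be the Witt vectors of $\overline{\mathbb F}_q$. In this section $X/\breve{\mathbb Z}_q$ is quasi-projective and flat of relative dimension three. It is smooth outside a finite set $\Sigma$ of *nodes*, where it has the formal equation $x_1x_2-x_3x_4=q$. Cohomology has coefficients $O(2)$ unless others are shown.

Let $X_s$ be the special fibre and $\Psi$ the nearby cycles of $O(2)$. Assume that $H^3(X_{\bar\eta})\to H^3(X_s,\Psi)$ is an isomorphism. Fix a surjection $t_p:I_q\to\mathbb Z_p$ from the inertia group.

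We recall the Picard–Lefschetz theory of [SGA7, XV]. The cone of $O(2)\to\Psi$ is $\bigoplus_{x\in\Sigma}\Phi_x[-3]$, where each $\Phi_x$ is free of rank one, and $H^4_x(X_s,\Psi)=0$. Put $\Phi=\bigoplus\Phi_x$. For $\gamma\in I_q$ and any open subset $X^\circ\subset X_s$ containing $\Sigma$, the operator $\gamma-1$ is $t_p(\gamma)$ times a composite
$$H^3(X^\circ,\Psi)\to\Phi\to\bigoplus_xH^3_x(X_s,\Psi)\to H^3(X^\circ,\Psi),\tag{4.1}$$
whose middle map does not depend on $\gamma$ or $X^\circ$. For $X^\circ=X_s$, write this composite as
$$H^3(X_{\bar\eta})\xrightarrow{\ \mathrm{sp}\ }\Phi\xrightarrow{\ \mathrm{van}\ }H^3(X_{\bar\eta}).$$

Let $B$ be a smooth connected projective surface with a finite unramified map to $X_s$. Define
$$\partial_B:\Phi\to H^4(X_s)\to H^4(B)=O.$$
By exactness, $\partial_B\circ\mathrm{sp}=0$.

Blowing up a node $x$ in $X_s$ gives an exceptional divisor $\mathcal Q\cong\mathbb P^1\times\mathbb P^1$ with normal bundle $\mathcal O(-1,-1)$. Each branch of $B$ at $x$ determines a line in $\mathcal Q$, namely its projectivized tangent plane.

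**Lemma 4.1.** *For a suitable generator of $\Phi_x$, its image under any $\partial_B$ is the number of branches of $B$ at $x$ in the first ruling minus the number in the second.*

*Proof.* The Gysin sequence for $\mathcal Q$ identifies $H^4_x(X_s)$ with the kernel of cup product with the normal class, $H^2(\mathcal Q,O(1))\to H^4(\mathcal Q)$. This kernel is freely generated by the difference of the two rulings. Restriction to a branch corresponds to restriction to its line, where this class has degree $\pm1$ according to the ruling. Finally, $\Phi_x\to H^4_x(X_s)$ is surjective because $H^4_x(X_s,\Psi)=0$, so it is an isomorphism. ∎

**Proposition 4.2.** *Let $z$ be an $O$-linear combination of smooth proper curves over $\breve{\mathbb Z}_q$ mapping to $X$. Its support $|z|$ misses $\Sigma$. Suppose that $z$ has zero class in $H^4(X_{\bar\eta})$, and let $\kappa$ be an Abel–Jacobi cocycle for $z$. Then there is $\xi\in\Phi$ such that*
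$$\kappa(\gamma)=t_p(\gamma)\,\mathrm{van}(\xi)\quad(\gamma\in I_q),\qquad \partial_B\xi=\pm\,z_s\cdot B\quad\text{for all }B,$$
*with a sign independent of $B$.*

*Proof.* A section passes through each closed point of a smooth curve over $\breve{\mathbb Z}_q$. No section passes through a node, since $x_1x_2-x_3x_4=q$ has no solution in $q\breve{\mathbb Z}_q$. This proves the first assertion.

By definition, $\kappa(\gamma)=(\gamma-1)u$, where $u\in H^3((X\smallsetminus|z|)_{\bar\eta})$ has boundary the cycle class of $z$. Let $j:X^\circ=X_s\smallsetminus|z|\to X_s$, and let $u_s\in H^3(X^\circ,\Psi)$ be the image of $u$. Cycle classes are compatible with specialization on the smooth locus, so $u_s$ has boundary $\mathrm{cl}(z_s)\in H^4_{|z|}(X_s)$. Let $\xi\in\Phi$ be the image of $u_s$.

By purity, $H^3(X_s,\Psi)$ injects into $H^3(X^\circ,\Psi)$. So (4.1) gives the first formula.

The cone of $O(2)\to Rj_*j^*\Psi$ is supported on the disjoint union of $|z|_s$ and $\Sigma$. It gives an exact sequence
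$$H^3(X^\circ,\Psi)\to H^4_{|z|}(X_s)\oplus\Phi\to H^4(X_s).$$
Hence $(\mathrm{cl}(z_s),\xi)$ maps to zero. Restricting to $B$ gives the second formula. ∎

## 5. The threefold and the curve

Fix a datum $(q,W,g)$.

### The moduli problems

Let $D$ be the indefinite quaternion algebra of discriminant $q\ell$, with maximal $\mathbb Z_{(q)}$-order $O_D$. Choose $j\in D$ whose square is a negative rational $q$-adic unit, and put $d^*=j\bar dj^{-1}$. Let $\Omega$ be a $D$-module of rank two, with a symplectic form for which $d$ has adjoint $d^*$.

The self-adjoint elements of trace zero in $\mathrm{End}_D(\Omega)$, with the form $x\mapsto x^2$, make up a quadratic space $U'\cong\mathbb Q\oplus D$. It has signature $(3,2)$ and is isometric to $U$ at every prime other than $q$. The similitude group of $\Omega$ is $G'=\mathrm{GSpin}(U')$.

Let $X/\mathbb Z_{(q)}$ be the associated moduli scheme of abelian fourfolds with $O_D$-action, prime-to-$q$ polarization and prime-to-$q$ level structure. Its generic fibre is the Shimura variety of $G'$, with a special parahoric level $K'_q$ at $q$. For the moment, the level away from $q$ may vary.

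By the Hasse–Minkowski theorem, $W$ embeds in $U'$. It generates a quaternion algebra $\mathcal C\subset\mathrm{End}_D(\Omega)$, ramified at $q$, on which the adjoint involution is positive. Thus $(D\otimes\mathcal C,\Omega)$ is a PEL datum. The centralizer of $D\otimes\mathcal C$ is the even Clifford algebra of the complement of $W$ in $U'$. This is a division algebra, by Lemma 2.1 at the second prime where $W$ is special.

This PEL datum is unramified at $q$. To see this, identify $\mathcal C_q$ with $D_q^{\mathrm{op}}$, so that $D_q\otimes\mathcal C_q=\mathrm{End}_{\mathbb Q_q}(D_q)$. The involution on $\mathcal C_q$ is $c\mapsto k\bar ck^{-1}$, where the uniformizer $k$ is the product of an orthogonal basis of $\Lambda_{W,q}$. The symmetric form
$$\beta(d_1,d_2)=\operatorname{Trd}(\bar d_1\,j\,d_2\,k^{-1})$$
induces both involutions. It is perfect on $O_{D,q}$, because the inverse different is $k^{-1}O_{D,q}$. So $\mathrm{End}_{\mathbb Z_q}(O_{D,q})$ is a maximal order stable under the involution, and it contains the maximal orders of $D_q$ and $\mathcal C_q$. By Morita equivalence, $\Omega_q$ is the tensor product of $(D_q,\beta)$ with a symplectic plane. It therefore has a self-dual lattice stable under this order.

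By [Ko, §5], we obtain a **smooth projective** curve $Z/\mathbb Z_{(q)}$. Its universal $q$-divisible group is $\mathcal G^4$, where $\mathcal G$ has height two and dimension one and is versal. The Hasse invariant of $\mathcal G$ has simple zeros. So *the Hasse invariant of the abelian fourfold vanishes to order $4$ at each supersingular point of $Z_s$*. Such points exist, because the Hodge bundle is ample.

Choose a supersingular point $A_0$ in the tower of curves $Z$. The self-adjoint elements of trace zero in $\mathrm{End}^0_D(A_0)$ form a positive definite quadratic space containing $W$. The level structure identifies this space with $U'$ over $\mathbb A_f^q$. By the product formula and Witt's theorem, it is isometric to $U$ by a map that is the identity on $W$.

We use these maps to identify $G(\mathbb A_f^q)$ with $G'(\mathbb A_f^q)$. Give $X$ the level $K^q$ and $Z$ the level $K_{W,g}^q$. Forgetting endomorphisms and translating by $g^q$ defines a map $Z\to X$.

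### Quoted geometry

Let $\mathbb T$ be the spherical Hecke algebra over $O$ away from $S\cup\{q\}$. Let $\lambda:\mathbb T\to O$ be its character on $f$, and put $\mathfrak m=\lambda^{-1}(\varpi O)$.

**(Q5)** [Ok, Thms 1.1–1.4 and Cor. 4.2; Wa1; RZ, Thm 6.30]. The scheme $X$ is flat, and is smooth outside a finite set $\Sigma$ of supersingular nodes. With base point $A_0$, its completion along the supersingular locus is
$$G(\mathbb Q)\backslash\mathcal M\times G(\mathbb A_f^q)/K^q,\qquad\mathcal M=\coprod_{i\in\mathbb Z}\mathcal M^{(i)}.$$
An element $h\in G(\mathbb Q_q)$ shifts $i$ by $\operatorname{ord}_q\nu(h)$. Each $\mathcal M^{(i)}_{\rm red}$ has the following equivariant description.

- Its components are smooth projective surfaces, indexed by the self-dual lattices $L\subset U_q$.
- Its nodes are indexed by the lattices $P\subset P^\vee$ with $P^\vee/P\cong\mathbb F_q^4$.
- The node $P$ lies on the component $L$ exactly when $P\subset L$.
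- Two distinct components meet outside the nodes only if their lattices are neighbours.

**(Q6)** [LS, Cor. 5.20]. The nearby cycles of $X$ compute the cohomology of its generic fibre. Thus §4 applies.

**(Q7)** [HL, main theorem]. For a PEL Shimura variety such as $X_{\mathbb Q}$, compactly supported mod $p$ cohomology localized at a generic maximal ideal vanishes above the middle degree. By hypothesis (2) and Chebotarev, $H^4_c(X_{\overline{\mathbb Q}},O)_{\mathfrak m}=0$.

Give the component $hL_q$ of $\mathcal M^{(i)}$ the sign $(-1)^{i-\operatorname{ord}_q\nu(h)}$. Signs are $G(\mathbb Q_q)$-invariant, and neighbours have opposite signs. For each $y\in Y$ we obtain two surfaces $B_+(y)$ and $B_-(y)$, with finite unramified maps to $X_s$. Likewise
$$\Sigma=G(\mathbb Q)\backslash G(\mathbb A_f)/K^qK_q^{\rm Pa},$$
where $K_q^{\rm Pa}$ is the paramodular subgroup.

**Lemma 5.1.** *At each node, the positive branches belong to one ruling and the negative branches to the other.*

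*Proof.* Suppose two branches belong to different rulings. Their lines meet in one point, so their strict transforms meet in a curve not contained in $\mathcal Q$. The branches therefore meet in a curve, and by (Q5) they have opposite signs. It remains to show that both rulings occur.

Every point of $X_s$ is ordinary or supersingular. Indeed, an isoclinic summand of slope $s\ne\frac12$ has height $h\le4$ by duality. It carries an action of $D_q$, so $h$ is even and $\frac h2(s-\frac12)\in\mathbb Z$. This forces $h=4$ and $s\in\{0,1\}$.

Near a node, the divisor of the Hasse invariant is thus a positive combination of all the branches. Its total transform is principal near $\mathcal Q$. So a positive combination of their lines is a multiple of the class $(1,1)$, and both rulings occur. ∎

Define $\theta_\pm:O[Y]\to O[\Sigma]$ by summing over the branches of sign $\pm$ at each node, and put $\theta=\theta_+-\theta_-$. Identify $\Phi$ with $O[\Sigma]$ using the positive ruling. Then $\theta_\pm$, $\mathrm{sp}$ and $\mathrm{van}$ commute with all Hecke operators away from $q$. Lemmas 4.1 and 5.1 give
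$$\langle\theta f,\xi\rangle=\sum_{y\in Y}f(y)\bigl(\partial_{B_+(y)}+\partial_{B_-(y)}\bigr)\xi.\tag{5.1}$$

A self-dual lattice contains $(q+1)(q^2+1)$ lattices $P$. The self-dual lattices containing a given $P$ form two families of size $q+1$. Members of different families are neighbours, and distinct members of one family meet in $P$. Hence the transposes satisfy
$$\theta_\pm^t\theta_\pm=\mathsf T_1+(q+1)(q^2+1),\qquad\theta_\mp^t\theta_\pm=(q+1)\mathsf T_2.$$
Here $\mathsf T_2$ sums over neighbours, and $\mathsf T_1$ sums over the $L'$ with $L/(L\cap L')\cong\mathbb F_q^2$.

For a Satake parameter $\{a_1^{\pm1},a_2^{\pm1}\}$, put $A_i=a_i+a_i^{-1}$. The standard eigenvalues are $\mathsf T_2=q^{3/2}(A_1+A_2)$ and $\mathsf T_1=q^2A_1A_2+q^2-1$. So on the part of $E[Y]$ belonging to $\pi'$,
$$\theta_+^t\theta_+\mp\theta_+^t\theta_-=q\prod_{i=1}^2(q+1\mp\sqrt q\,A_i)=q\det\bigl(1\mp\rho_{\pi'}(\mathrm{Frob}_q)\bigr).\tag{5.2}$$
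Put $\delta=q\det(1-\rho(\mathrm{Frob}_q))$. Then $\theta_\pm^t\theta f=\pm\delta f$.

**Lemma 5.2.** *For some $m\in\{1,2,3,4\}$,*
$$\sum_{y\in Y}f(y)\bigl(Z_s\cdot B_+(y)+Z_s\cdot B_-(y)\bigr)=m\,\wp(W,g).$$

*Proof.* Let $z_0\in\mathcal M$ be the base point. By Proposition 4.2 it is not a node, so it lies on at most one component of each sign. Let $m$ be the sum of the intersection multiplicities of $Z_s$ with these components at $z_0$. The product of their local equations divides the Hasse invariant, so $1\le m\le4$.

Let $L$ index one of these components, and let $x\in W_q$ have unit norm. Then $x$ is a unit in the maximal order of $\mathcal C_q$. So it is an automorphism of $A_0[q^\infty]$, and it defines an element of $G(\mathbb Q_q)$ fixing $z_0$. It preserves signs, so it fixes $L$. It acts on $U_q$ as minus the reflection in $x$. Since $q$ is odd,
$$L=(L\cap\mathbb Q_qx)\oplus(L\cap x^\perp),$$
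and self-duality gives $x\in L$. Such vectors span $\Lambda_{W,q}$, so $L$ is one of the two lattices of Lemma 2.1. Write $L=wg_qL_q$ with $w\in G_W(\mathbb Q_q)$.

The group $G_W(\mathbb Q_q)$ is the multiplicative group of a division algebra. Its unique maximal compact subgroup has unit similitudes, so it fixes both lattices and equals $(K_{W,g})_q$. The supersingular points of $Z_s$ are therefore indexed by $G_W(\mathbb Q)\backslash G_W(\mathbb A_f)/K_{W,g}$ [RZ, Thm 6.30].

The point $h$ maps to $(h_qz_0,h^qg^q)$, and its branches and multiplicities are the translates of those at $z_0$. The translates of $L$ contribute their common multiplicity times $\sum_hf(hwg)$. This sum equals $\wp(W,g)$, because $w$ normalizes $K_{W,g}$. ∎

## 6. A class with a large residue

Put $H=H^3(X_{\overline{\mathbb Q}},O(2))_{\mathfrak m}/\text{torsion}$.

**Lemma 6.1.** *As a Hecke and Galois module,*
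$$H\otimes\overline{\mathbb Q}_p\cong\bigoplus_{\pi'_f}(\pi'_f)^{K^qK'_q}\otimes\rho_{\pi'}.$$
*The sum is over the finite parts of representations of $\mathrm{SO}(U')$ that are cohomological for trivial coefficients, have cuspidal parameter, and satisfy $\bar\rho_{\pi'}\cong\bar\rho$.*

*Proof.* The cohomology of the Borel–Serre boundary is induced from the Levi subgroup $D^\times\times\mathbb G_m$. Its Hecke eigensystems have reducible Galois representations, as do those with non-cuspidal parameters. Localization at $\mathfrak m$ removes both. The remaining discrete representations are tempered at infinity, hence cuspidal.

By (Q1), each remaining $\pi'_f$ occurs once with each of the two discrete series representations. Its multiplicity space thus has dimension four and Hodge–Tate weights $-1,0,1,2$ (compare [Ta, §1]). Let $\rho_2$ be its semisimplification, and put $\rho_1=\rho_{\pi'}$. Since $\rho_1$ is irreducible, it suffices to show that their traces agree.

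Let $\mathbf G$ be the Zariski closure over $\mathbb C_p$ of the image of $\rho_1\oplus\rho_2\oplus\chi_{\rm cyc}$. By the congruence relation [We] and density, every eigenvalue of $\rho_2(\gamma)$ is an eigenvalue of $\rho_1(\gamma)$, for all $\gamma\in\mathbf G$.

It suffices to compare traces at a semisimple $\gamma$. Such an element normalizes a maximal torus $\mathbf A$ [St, Thm 7.5]. By [Se], $\mathbf A$ contains a conjugate of the Hodge–Tate cocharacter. So $\mathbf A$ has the same four weights $\chi_{-1},\dots,\chi_2$ on both representations, where $\chi_i$ has Hodge–Tate weight $i$. Since $\chi_i\chi_{1-i}=\chi_{\rm cyc}$, the permutation of the weights induced by $\gamma$ commutes with $i\mapsto1-i$.

Suppose that $\gamma$ fixes $i$, and acts on the corresponding line of $\rho_k$ by $c_k$. For $a\in\mathbf A$, the characteristic polynomial of $\rho_1(\gamma a)$ has one factor $X^{|o|}-c_o\prod_{j\in o}\chi_j(a)$ for each orbit $o$. As $\mathbf A$ is irreducible, one factor vanishes at $X=c_2\chi_i(a)$ for all $a$. So $i$ is the average of that orbit. Every orbit is a singleton or a pair $\{j,1-j\}$, and such a pair has average $\frac12$. Hence the orbit is $\{i\}$ and $c_1=c_2$. Only fixed weights contribute to the traces, so the traces agree. ∎

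**Lemma 6.2.** *The kernel of $\mathrm{van}:E[\Sigma]_{\mathfrak m}\to H\otimes E$ lies in $\theta_+E[Y]+\theta_-E[Y]$.*

*Proof.* Over $\overline{\mathbb Q}_p$, decompose the source according to representations $\pi'$ of $\mathrm{SO}(U)$. Each $\pi'_q$ is tempered and has a paramodular vector. By [RS, Tables A.7, A.15], it is either an irreducible unramified principal series, with a two-dimensional space of such vectors, or of type IIa, with a one-dimensional space. Both $L$-packets are singletons. So by (Q1), the summands are the isotypic components for the full Hecke algebra away from $q$, and we may treat them separately.

In the unramified case, both determinants in (5.2) are nonzero by purity. So $(\theta_+,\theta_-)$ is injective on $(\pi'^K)^2$. By dimension, its image is the whole summand.

In the type IIa case, the summand is a simple module. The local parameter is $\chi\oplus\chi^{-1}\oplus(\chi'\otimes S_2)$, where $\chi,\chi'$ are unramified and $S_2$ is the standard representation of $\mathrm{SL}_2$. Its packet on $G'(\mathbb Q_q)$ consists of the constituents of a unitary unramified principal series, so some member has a $K'_q$-fixed vector. By (Q1) and Lemma 6.1, the same simple module occurs in $H\otimes\overline{\mathbb Q}_p$, with Galois representation $\rho_{\pi'}$. This is ramified at $q$, so $\mathrm{van}\circ\mathrm{sp}$ is nonzero there. Hence $\mathrm{van}$ is nonzero on the simple summand, and so is injective on it. ∎

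Fix $\tau\in I_q$ with $t_p(\tau)=1$, and put $N=\tau-1$.

**Proposition 6.3.** *Suppose $\wp(W,g)\neq0$. There is a cocycle $\kappa:\Gamma\to H$ with the following properties.*

*(a) It is unramified outside $S\cup\{q\}$ and crystalline at $p$, and $\kappa(\gamma)=t_p(\gamma)\kappa(\tau)$ for $\gamma\in I_q$.*

*(b) If $e\in\mathbb T$ and $e\,\kappa(\tau)\in NH$, then*
$$\operatorname{ord}\lambda(e)\ge\operatorname{ord}\delta-\operatorname{ord}b-2\operatorname{ord}\wp(W,g).$$

*Proof.* By (Q7), some $e_1\in\mathbb T$ with $\lambda(e_1)=1$ annihilates $H^4_c(X_{\overline{\mathbb Q}},O)$. Since $Z$ is proper, $z=e_1Z$ is homologically trivial. It is a combination of smooth proper curves, because the Hecke correspondences are finite étale. Let $\kappa$ be the projection to $H$ of an Abel–Jacobi cocycle for $z$.

For $v\notin S\cup\{q\}$, the restriction of $\kappa$ to $\mathbb Q_v$ is torsion by (2.1). It is unramified because $H^1(I_v,H)$ is torsion-free. The extension defined by $\kappa$ is a subquotient of the cohomology of a smooth variety, so it is de Rham at $p$ [Ki]. By (2.1), it is crystalline. Proposition 4.2 gives the rest of (a).

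Let $\xi$ be the $\mathfrak m$-component of the element given by Proposition 4.2, so that $\kappa(\tau)=\mathrm{van}(\xi)$. Elements of $\mathbb T$ are self-adjoint, since central characters are trivial. So (5.1) and Lemma 5.2 give
$$w:=\langle\theta f,\xi\rangle=\pm m\,\wp(W,g),$$
where $m$ is a $p$-adic unit.

Suppose that $e\,\kappa(\tau)=Nh$ with $h\in H$. Then $\zeta=e\xi-\mathrm{sp}(h)$ lies in $O[\Sigma]_{\mathfrak m}$ and is killed by $\mathrm{van}$. By Lemma 6.2, $\zeta=\theta_+f_1+\theta_-f_2$ with $f_1,f_2\in E[Y]$. Put $f'=f_1-f_2$. By (5.1), $\theta f$ is orthogonal to the image of $\mathrm{sp}$. Hence
$$\lambda(e)\,w=\langle\theta f,\zeta\rangle=\delta\,\langle f,f'\rangle.\tag{6.1}$$

It remains to bound the denominator of $\langle f,f'\rangle$. The permutation $\iota$ of $\Sigma$ induced by $(P,i)\mapsto(P,i+1)$ interchanges $\theta_+$ and $\theta_-$. So $\theta f'=\zeta-\iota\zeta$ is integral. Applying the operator $e_0$ of (2.2) shows that $b\langle f,f'\rangle\theta f$ is integral. Pairing with $\xi$ gives $b\langle f,f'\rangle w\in O$. With (6.1), this yields $b\,\lambda(e)\,w^2\in\delta O$. ∎

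## 7. Proof of the theorem

Let $R$ be the universal deformation ring for deformations $r$ of $\bar\rho:\Gamma_S\to\mathrm{GL}_4(O/\varpi)$ that are Fontaine–Laffaille at $p$, with weights in $[-1,2]$, and satisfy
$$\operatorname{tr}r(\gamma)=\chi_{\rm cyc}(\gamma)\operatorname{tr}r(\gamma^{-1}).$$
Let $I$ be the kernel of the map $\lambda_R:R\to O$ defined by $\rho$. Note that $R$ does not depend on $q$.

**Lemma 7.1.** *There is $\eta\in R$ with $\eta I=0$ and $\lambda_R(\eta)\ne0$.*

*Proof.* Suppose that $\rho$ is not absolutely irreducible over $\mathbb Q(\mu_{p^\infty})$. Then $\mathrm{End}(V)\otimes\overline{\mathbb Q}_p$ contains a nontrivial character $\chi$ of $\mathrm{Gal}(\mathbb Q(\mu_{p^\infty})/\mathbb Q)$. We have $\rho\cong\rho\otimes\chi$, so $\chi^4=1$. But $\chi$ is crystalline, hence unramified at $p$, hence trivial. This contradiction shows that (Q4) applies.

The space $\mathrm{Hom}_O(I/I^2,E)$ consists of first-order deformations of $\rho$. By self-duality, it embeds in $H^1(\Gamma_S,\mathfrak{sp}(V))$. Its classes are crystalline at $p$. They are unramified at every $v\ne p$, because purity gives $H^0(\mathbb Q_v,\mathfrak{sp}(V)(1))=0$. By (Q4) the space is zero. Nakayama's lemma now shows that the localization of $I$ at the prime $I$ is zero. Since $I$ is finitely generated, the lemma follows. ∎

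Call $\gamma\in\Gamma_S$ *admissible* if $\bar\rho(\gamma)$ satisfies the conditions in hypothesis (3), with $\chi_{\rm cyc}(\gamma)$ in place of $q_0$. This is an open condition.

**Proposition 7.2.** *Let $(q,W,g)$ be a datum with $\mathrm{Frob}_q$ admissible. Let $k\ge0$ be an integer with*
$$k<\operatorname{ord}\delta-\operatorname{ord}(b\,\lambda_R(\eta))-2\operatorname{ord}\wp(W,g).$$
*There is a class $\kappa'\in H^1(\mathbb Q,V/T)$ that is unramified outside $S\cup\{q\}$, comes from $H^1_f(\mathbb Q_p,V)$ at $p$, and satisfies $\varpi^k\kappa'|_{I_q}\ne0$.*

*Proof.* Let $\mathbb T'$ be the image of $\mathbb T$ in $\mathrm{End}(H)\times O$, with second component $\lambda$. By [Cy2], $\rho$ and the representations of Lemma 6.1 come from a representation $\rho':\Gamma\to\mathrm{GL}_4(\mathbb T')$. The map $\mathbb T'[\Gamma]\to M_4(\mathbb T')$ is surjective, and its kernel annihilates $H$ by Lemma 6.1. So $H\cong\rho'\otimes_{\mathbb T'}M$ for some $\mathbb T'$-module $M$.

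Let $\varphi$ be a Frobenius lift at $q$. The algebra $M_4(\mathbb T')$ acts faithfully on $H\oplus T$. So §4 gives the following identities in it:
$$\rho'(\gamma)=1+t_p(\gamma)N\quad(\gamma\in I_q),\qquad\varphi N\varphi^{-1}=qN.$$
Decompose $\rho'$ according to the residual eigenvalues of $\varphi$. By admissibility, $1$ and $q$ are simple, and $(1,q)$ is the only pair of residual eigenvalues of the form $(\mu,q\mu)$. So $N$ has at most one nonzero entry $s\in\mathbb T'$, which maps the line for $1$ to the line for $q$. Write $H_q$ for the summand of $H$ with residual eigenvalue $q$. Then
$$NH=sH_q=sH\cap H_q.$$

The cocycle relation for $\varphi\tau\varphi^{-1}$ gives $(\varphi-q)\kappa(\tau)\in NH\subset H_q$, so $\kappa(\tau)\in H_q$. Therefore Proposition 6.3(b) holds with $sH$ in place of $NH$.

Modulo $s$, the representation $\rho'$ is unramified at $q$. It defines a map $R\to\mathbb T'/s$ that is compatible with the maps to $O$. Since $\eta I=0$,
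$$\eta(H/sH)\cong T\otimes_O\eta(M/sM)$$
as Galois modules. Apply Proposition 6.3(b) to a lift $e\in\mathbb T$ of the image of $\varpi^k\eta$. It shows that $\varpi^k\eta\,\kappa(\tau)$ is nonzero in $H/sH$. Choose an $O$-linear map $\eta(M/sM)\to E/O$ under which this element stays nonzero. Let $\kappa'$ be the image of $\kappa$ under the resulting equivariant map
$$H\xrightarrow{\ \eta\ }\eta(H/sH)\to V/T.$$

Only the condition at $p$ remains. This map lands in some $\varpi^{-n}T/T$. Since $p>5$, all the modules lie in the Fontaine–Laffaille range, where $H^1_f(\mathbb Q_p,-)$ is a right exact functor [BK, §4]. So $\kappa'$ lifts locally to $H^1_f(\mathbb Q_p,\varpi^{-n}T)$. ∎

*Proof of the theorem.* Suppose that $c\in H^1_f(\mathbb Q,T)$ is not torsion, and represent it by a cocycle on $\Gamma_S$. By (2.1), after multiplying $c$ by a power of $p$, we may assume that it is locally trivial at every $v\in S\smallsetminus\{p\}$.

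Choose a Frobenius lift at $q_0$, and let $\gamma=\lim_n\mathrm{Frob}_{q_0}^{\,p^{n!}}$ in $\Gamma_S$. The eigenvalues of $\rho(\gamma)$ are the Teichmüller lifts of those in (3). So $\gamma$ is admissible and $(\gamma-1)V\ne V$.

The Lie algebra of $\rho(\Gamma)$ is reductive and acts semisimply on $V$. By purity it has no nonzero invariants. Hence $H^1(\rho(\Gamma),V)=0$ [La; HS, Thm 10], and $c$ restricts to a nonzero equivariant homomorphism on $\ker\rho$. Its values span $V$, so $c(h)\notin(\gamma-1)V$ for some $h\in\ker\rho$. Since $c(h\gamma)=c(h)+c(\gamma)$, one element $\sigma_0\in\{\gamma,h\gamma\}$ satisfies
$$c(\sigma_0)\notin(\sigma_0-1)V.$$
This element is admissible, and $\det(1-\rho(\sigma_0))=0$.

Choose $k$ with $c(\sigma_0)\notin(\sigma_0-1)T+\varpi^kT$. Let $C$ be the constant of Proposition 3.1. That proposition gives a datum with $\operatorname{ord}\wp(W,g)\le C$ and with $\mathrm{Frob}_q$ so close to $\sigma_0$ that:

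- $\mathrm{Frob}_q$ is admissible;
- $c(\mathrm{Frob}_q)\notin(\mathrm{Frob}_q-1)T+\varpi^kT$;
- $\operatorname{ord}\delta>k+\operatorname{ord}(b\,\lambda_R(\eta))+2C$.

Let $\kappa'$ be the class of Proposition 7.2. The local Tate pairings of $c$ with $\kappa'$ sum to zero. They vanish on $S\smallsetminus\{p\}$ because $c$ does, and at infinity because $p$ is odd. They vanish at $p$ by [BK, Prop. 3.8]. Outside $S\cup\{q\}$ they vanish because both classes are unramified. So the pairing at $q$ is zero.

However, $H^1_{\rm ur}(\mathbb Q_q,T)=T/(\mathrm{Frob}_q-1)T$ is cyclic, because $1$ is a simple residual eigenvalue. In this module, $c$ is $\varpi^i$ times a generator for some $i<k$. Its Pontryagin dual is $H^1(\mathbb Q_q,V/T)/H^1_{\rm ur}$, in which $\varpi^k\kappa'\ne0$. So the pairing at $q$ is nonzero. This contradiction proves that $H^1_f(\mathbb Q,V)=0$. ∎
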